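\documentclass[12pt, a4paper]{amsart}
\usepackage{amsfonts, amssymb, amsmath}
\usepackage{amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumerate}
\usepackage[all]{xy}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Pp}{{\mathbb P}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\Cc}{{\mathbb C}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\tl}[1]{\tilde{#1}}
\newcommand{\st}{^{\ast}}
\newcommand{\vc}[1]{\vcenter{\hbox{#1}}}
\newcommand{\Hom}{\operatorname{Hom}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title{Rational curves and minimal resolutions of threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
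\begin{abstract}
We show that two resolutions of minimal Picard number of an arbitrary projective threefold differ by smooth flops and by blow-ups and blow-downs of smooth rational curves, and that they have the same integral Chow motive. Every resolution dominates them after blowing up points and smooth rational curves. In each dimension greater than three we disprove H.-K. Chen's conjecture that there is a resolution with minimal Betti numbers.
\end{abstract}
\maketitle

\section{Introduction}

The minimal resolution of a surface has two basic properties: it is unique, and every other resolution dominates it. Both fail for threefolds, and one would like to know by how much.

H.-K. Chen \cite{hk} calls a resolution \emph{P-minimal} if its Picard number is as small as possible. He proves that two P-minimal resolutions of a projective threefold $X$ are connected by \emph{P-desingularizations of flops}, that is, by maps between P-minimal resolutions of the two sides of a terminal $\Q$-factorial flop. These maps are defined through singular varieties. When $X$ itself is terminal and $\Q$-factorial, he also obtains an \emph{$\Omega$-type factorization}, a nested sequence of smooth flops, blow-ups of smooth curves and their inverses (Definition \ref{omega}). Finally, he shows that an arbitrary resolution is brought to a P-minimal one by smooth blow-downs and P-desingularizations of flops, so P-minimal resolutions have the smallest Betti numbers \cite[Theorems 1.1, 1.2, Corollary 1.3]{hk}.

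Our first theorem removes the assumption on the singularities of $X$, and it uses only rational curves as centers.

\begin{thm}\label{thm1}
Let $X$ be a complex projective threefold and let $\tl{X}_1$, $\tl{X}_2$ be P-minimal resolutions of $X$.
\begin{enumerate}[(1)]
\item The map $\tl{X}_1\dashrightarrow\tl{X}_2$ has an $\Omega$-type factorization in which every threefold is a resolution of $X$ and every center is a smooth rational curve lying over a point of $X$.
\item The Chow motives of $\tl{X}_1$ and $\tl{X}_2$ with integer coefficients are isomorphic.
\end{enumerate}
\end{thm}

The second theorem says that the universal property of the minimal resolution of a surface survives in dimension three, up to rational curves.

\begin{thm}\label{thm2}
Let $X$ be a complex projective threefold, let $\tl{X}$ be a P-minimal resolution and let $W$ be any resolution of $X$. Put $d=\rho(W)-\rho(\tl{X})$.
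\begin{enumerate}[(1)]
\item There is a sequence $\bar{W}\rightarrow W$ of blow-ups of points and smooth rational curves, all lying over points of $X$, such that $\bar{W}\rightarrow\tl{X}$ is a morphism. In particular, a prime divisor over $X$ which is not a rational surface appears on $\tl{X}$ if and only if it appears on every resolution of $X$.
\item The map $W\dashrightarrow\tl{X}$ is a composition of $d$ smooth blow-downs and of maps which have $\Omega$-type factorizations with rational centers.
\end{enumerate}
\end{thm}

We write $M(V)$ for the Chow motive of $V$ with integer coefficients. The inequality of Betti numbers in \cite{hk} is explained by the following decomposition.

\begin{cor}\label{cor}
In the situation of Theorem \ref{thm2} there are smooth projective curves $C_1$, ..., $C_d$ such that
\[ M(W)\cong M(\tl{X})\oplus M(C_1)(1)\oplus\cdots\oplus M(C_d)(1).\]
Hence the integral Hodge structures and the Chow groups of $\tl{X}$ are direct summands of those of $W$.
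\end{cor}

In higher dimensions Chen proposes to use \emph{B-minimal} resolutions, which minimize all Betti numbers at once. The first part of the conjecture in \cite[Section 8.1]{hk} asserts that they always exist. We show that this is false in every dimension greater than three, already for the simplest singularities. So Corollary \ref{cor} has no analog there, for any choice of $\tl{X}$.

\begin{thm}\label{thm3}
Let $n\geq4$ and $N\geq2$. There is a locally factorial projective variety $X$ of dimension $n$, with only ordinary double points, such that every P-minimal resolution of $X$ has exactly one exceptional divisor, while every resolution with the smallest third Betti number has at least $N$ exceptional divisors. The variety $X$ has no B-minimal resolution.
\end{thm}

We mention some related work. Steps of the three-dimensional minimal model program are factorized through singular threefolds by J. A. Chen and Hacon \cite{ch}, and so are terminal flops in \cite{hk2}. Xie \cite{x} factorizes projective toric birational morphisms of smooth threefolds into smooth flops and blow-downs. The weak factorization theorem \cite{akmw}, and the strong factorization for threefolds obtained in the recent preprint \cite{oda}, apply to any two resolutions, but their statements put no bound on the genus of the centers; compare Remark \ref{weak}.

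To prove Theorem \ref{thm1} we compare two resolutions of a terminal threefold along one Du Val section $H\in|-K|$. That such a section stays crepant under contractions of minimal discrepancy was observed in \cite[Lemma 2.7]{ch}, and it is used in \cite{hk2,hk}. The new step is to resolve $H$ completely and then to keep blowing up its exceptional curves. Eventually the two threefolds agree at the generic points of these curves and $-K$ becomes relatively nef on both. They are then connected by flops of threefolds with milder singularities, and we can use induction. No case-by-case analysis is needed. For Theorem \ref{thm2} we show that a P-minimal resolution contains no family of exceptional $(-1)$-curves parametrized by a curve of positive genus, and we combine this with an argument of Frumkin and Lamy \cite{fr,la}. What we use from \cite{hk} is stated in Theorem \ref{chen}.

Section \ref{spre} collects definitions and known results. In Section \ref{sel} we compare feasible resolutions, and in Section \ref{sirr} we study their non-rational divisors. The results on threefolds are proved in Section \ref{smain}, and Theorem \ref{thm3} is proved in Section \ref{shigh}. The last section contains an example and a question.

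\section{Preliminaries}\label{spre}

\subsection{Notations and conventions}
We work over $\Cc$. A \emph{resolution} of a projective variety $X$ is a birational morphism to $X$ from a smooth projective variety. As in \cite{hk}, it need not be an isomorphism over the smooth locus. Centers of blow-ups are irreducible. A \emph{smooth blow-down} is the blow-up morphism of a smooth variety along a smooth center, and a \emph{smooth flop} is a flop between smooth projective threefolds. The strict transform of a divisor $H$ on a birational model $Y$ is denoted by $H_Y$.

A \emph{terminalization} of a projective threefold $X$ is a birational morphism $Y\rightarrow X$ such that $Y$ is projective, terminal and $\Q$-factorial, and $K_Y$ is nef over $X$. Two terminalizations of $X$ are connected by flops over $X$ \cite{ka,ko}. A terminal flop does not change the analytic singularities \cite[Theorem 2.4]{ko}.

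\subsection{Feasible resolutions}
Let $P$ be a point of Cartier index $r$ on a terminal threefold $Y$. A \emph{$w$-morphism} over $P$ is a projective birational morphism $f:Y^+\rightarrow Y$ from a terminal threefold, whose exceptional locus is a prime divisor $F$ with $f(F)=P$, such that $-K_{Y^+}$ is $f$-ample and $K_{Y^+}=f\st K_Y+\frac{1}{r}F$. The point $P$ is necessarily singular. If $Y$ is $\Q$-factorial, then so is $Y^+$.

By J. A. Chen \cite[Theorem 2]{c}, every terminal threefold $Y$ can be resolved by a sequence of $w$-morphisms. The minimal length of such a sequence is the \emph{generalized depth} $gdep(Y)$, and a sequence of this length is a \emph{feasible resolution}. The number $gdep(Y)$ depends only on the analytic germs of $Y$ at its singular points, because a $w$-morphism is the blow-up of an ideal supported at a point. In particular, all terminalizations of a given threefold have the same generalized depth.

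\begin{thm}[\cite{hk}, Proposition 7.3 and Theorem 1.2]\label{chen}
Let $X$ be a projective threefold.
\begin{enumerate}[(1)]
\item The P-minimal resolutions of $X$ are exactly the feasible resolutions of the terminalizations of $X$.
\item The map from any resolution of $X$ to a P-minimal one is a composition of smooth blow-downs and P-desingularizations of terminal $\Q$-factorial flops.
\end{enumerate}
\end{thm}

This theorem is not used in Sections \ref{sel}, \ref{sirr} and \ref{shigh}. Its second part is needed only for Theorem \ref{thm2} (2) and Corollary \ref{cor}.

\subsection{$\Omega$-type factorizations}
The following is equivalent to the definition in \cite[Section 6]{hk}.

\begin{defn}\label{omega}
A birational map $W\dashrightarrow W'$ of smooth projective threefolds is of \emph{type $\Omega_0$} if it is a composition of smooth flops, possibly empty. For $n>0$ it is of \emph{type $\Omega_n$} if there are smooth curves $C\subset W$ and $C'\subset W'$ such that $Bl_CW\dashrightarrow Bl_{C'}W'$ is a composition of maps of types $\Omega_m$ with $m<n$. An \emph{$\Omega$-type factorization} is a factorization into maps of these types. Its \emph{centers} are all the curves $C$, $C'$ which occur at any level.
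\end{defn}

\begin{defn}
A \emph{rational chain over $X$} is a sequence $V_0\dashrightarrow\cdots\dashrightarrow V_k$ of resolutions of $X$ in which each step is a smooth flop over $X$, or the blow-up of a smooth rational curve lying over a point of $X$, or the inverse of such a blow-up.
\end{defn}

If $X'\rightarrow X$ is a birational morphism, then a rational chain over $X'$ is also a rational chain over $X$.

\begin{lem}\label{dyck}
Let $V_0\dashrightarrow\cdots\dashrightarrow V_k$ be a sequence of smooth projective threefolds in which each step is a smooth flop, the blow-up of a smooth curve or its inverse. If $\rho(V_i)\geq\rho(V_0)=\rho(V_k)$ for all $i$, then the steps can be grouped into an $\Omega$-type factorization.
\end{lem}
\begin{proof}
We use induction on $\max_i\rho(V_i)-\rho(V_0)$. Cut the sequence at every $V_i$ with $\rho(V_i)=\rho(V_0)$. Each piece is either a smooth flop, or begins with a blow-up and ends with a blow-down. In the second case the induction hypothesis applies to the part between these two steps.
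\end{proof}

\begin{lem}\label{point}
Let $p$ be a point of a smooth rational curve $\Gamma$ in a smooth threefold $V$. Then $Bl_pV$ is obtained from $V$ by two blow-ups and one blow-down, whose centers are smooth rational curves lying over $\Gamma$.
\end{lem}
\begin{proof}
Let $\ell$ be the fiber of $Bl_\Gamma V\rightarrow V$ over $p$, and let $\Gamma'$ be the strict transform of $\Gamma$ on $Bl_pV$. Both $Bl_\ell Bl_\Gamma V$ and $Bl_{\Gamma'}Bl_pV$ are the blow-up of the ideal $\m_pI_\Gamma$.
\end{proof}

\section{Comparing feasible resolutions along a Du Val section}\label{sel}

The goal of this section is the following statement.

\begin{pro}\label{chain}
Let $Y$ and $Y'$ be terminalizations of a projective threefold $X$, and let $W\rightarrow Y$, $W'\rightarrow Y'$ be feasible resolutions. Then $W$ and $W'$ are connected by a rational chain over $X$.
\end{pro}

\subsection{Crepant models of a Du Val section}
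Let $U$ be a projective terminal threefold, not necessarily $\Q$-factorial, whose singular set $\Sigma$ is not empty. By \cite[(6.4)]{re}, on a neighborhood $U^\circ$ of the finite set $\Sigma$ there is a surface $H\in|-K_{U^\circ}|$ which contains $\Sigma$ and has Du Val singularities. (At a Gorenstein point it is a general hyperplane section through the point.) We shrink $U^\circ$ so that $H$ is smooth outside $\Sigma$. All statements involving $H$ are understood over $U^\circ$.

The pair $(U,H)$ is plt by inversion of adjunction \cite[Theorem 5.50]{km}. Since $K_U+H$ is Cartier, the pair is canonical.

\begin{defn}
An \emph{$H$-model} is a birational morphism $f:Y\rightarrow U$ from a projective terminal $\Q$-factorial threefold, which is an isomorphism over $U\setminus\Sigma$ and satisfies $K_Y+H_Y=f\st(K_U+H)$.
\end{defn}

A terminalization of $U$ is small, so it is an $H$-model.

\begin{lem}\label{hmod}
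Let $Y$ be an $H$-model.
\begin{enumerate}[(1)]
\item The surface $H_Y$ has Du Val singularities, the morphism $H_Y\rightarrow H$ is crepant, and its exceptional curves are smooth and rational.
\item Let $Y^+\rightarrow Y$ be a $w$-morphism over a point of $H_Y$. Then $Y^+$ is an $H$-model.
\item Assume that $Y$ is smooth along $H_Y$. Let $Y^+\rightarrow Y$ be the blow-up of a singular point of $H_Y$, or of an exceptional curve of $H_Y\rightarrow H$. Then $Y^+$ is an $H$-model which is smooth along $H_{Y^+}$.
\end{enumerate}
\end{lem}
\begin{proof}
The pair $(Y,H_Y)$ is canonical, so $H_Y$ is normal \cite[Proposition 5.51]{km}. As $Y$ is smooth in codimension two, adjunction shows that $H_Y\rightarrow H$ is crepant. Hence $H_Y$ is Du Val. Since $H$ has rational singularities, every exceptional curve $\Gamma$ satisfies $H^1(\Oo_\Gamma)=0$. This gives (1).

In (2), let $r$ be the index of the point and let $F$ be the exceptional divisor. The divisor $rH_Y$ is Cartier at this point, so the multiplicity of $H_Y$ along $F$ is at least $\frac1r$. Thus the discrepancy of $F$ with respect to $(Y,H_Y)$ is at most zero. It equals zero because the pair is canonical.

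Part (3) holds because $H_Y$ has multiplicity two at a singular point and multiplicity one along a curve.
\end{proof}

We say that an $H$-model $Y$ is \emph{good} if $H_Y$ is smooth and $Y$ is smooth along $H_Y$. In this case $H_Y$ is the minimal resolution $\tl{H}$ of $H$. Let $\Gamma_1$, ..., $\Gamma_k$ be the exceptional curves of $\tl{H}\rightarrow H$. The blow-up $Y^+$ of a good $H$-model $Y$ along $\Gamma_i$ is again good. The curves $\Gamma_j$ then lie in $H_{Y^+}\cong\tl{H}$, so the operation can be repeated, and
\begin{equation}\label{twist}
H_{Y^+}.\Gamma_j=H_Y.\Gamma_j-(\Gamma_i.\Gamma_j)_{\tl{H}}.
\end{equation}

\begin{lem}\label{match}
Let $Y$ and $Y'$ be good $H$-models. By repeatedly blowing up the curves $\Gamma_i$ one can obtain good $H$-models $Z\rightarrow Y$ and $Z'\rightarrow Y'$ which are terminalizations of one and the same projective threefold $U_1$ over $U$.
\end{lem}
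\begin{proof}
We first make the two models agree at the generic points of the $\Gamma_i$. Fix $\Gamma=\Gamma_i$. Let $A_m$ be the local ring at the generic point of $\Gamma\subset\tl{H}$ of the threefold obtained from $Y$ by blowing up $\Gamma$ exactly $m$ times. Blow-ups of the other curves $\Gamma_j$ do not affect this ring. Define $A'_m$ in the same way, starting from $Y'$. These are two-dimensional regular local rings with fraction field $\Cc(U)$.

Let $R\subset\Cc(U)$ be the ring of functions which are regular at the generic point of $H$ and whose restriction to $H$ lies in $\Oo_{\tl{H},\Gamma}$. It is a valuation ring of rank two. Choose parameters $t$, $s$ of $A_0$ such that $t$ defines $H_Y$. Then $A_m$ has parameters $t/s^m$ and $s$, and $A_0\subset A_1\subset\cdots$ is the sequence of quadratic transforms along $R$. A non-zero element of $A_0$ has the form $t^j(s^eu+tb)$ with $u\in A_0$ a unit and $b\in A_0$. In $A_m$ with $m>e$ it is $t^js^e$ times a unit. It follows that $R=\bigcup_mA_m$. The same statements hold for the rings $A'_m$.

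The ring $A'_0$ is essentially of finite type and is dominated by $R$, so it is dominated by $A_m$ for some $m$. By Abhyankar's factorization theorem \cite[Theorem 3]{ab}, a two-dimensional regular local ring which birationally dominates another one is an iterated quadratic transform of it. Hence $A_m=A'_{m'}$ for some $m'$, and then $A_{m+l}=A'_{m'+l}$ for all $l\geq0$. We perform these $m$ and $m'$ blow-ups for each $\Gamma_i$.

The intersection form on the $\Gamma_i$ is negative definite, so there are positive integers $l_i$ with $(\sum l_i\Gamma_i).\Gamma_j<0$ for all $j$. We replace them by a large common multiple and blow up each $\Gamma_i$ another $l_i$ times on both sides. By (\ref{twist}) we obtain good $H$-models $Z$ and $Z'$ such that
\begin{enumerate}[(a)]
\item $Z\dashrightarrow Z'$ is an isomorphism at the generic point of every $\Gamma_i$;
\item $H_Z.\Gamma_i>0$ and $H_{Z'}.\Gamma_i>0$ for every $i$.
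\end{enumerate}

Let $B\subset Z$ be a curve lying over a point of $\Sigma$. We have $-K_Z.B=H_Z.B$. By (b) this number is positive if $B$ meets $H_Z$, and it is zero otherwise. So $-K_Z$ is nef and big over $U$. The base point free theorem gives a birational morphism $h:Z\rightarrow U_1$ onto a normal projective threefold over $U$, such that $K_Z=h\st K_{U_1}$ and $-K_{U_1}$ is ample over $U$. In the same way we get $Z'\rightarrow U'_1$.

The morphism $h$ is an isomorphism near $H_Z$, and it contracts every exceptional divisor of $Z\rightarrow U$ which is disjoint from $H_Z$. An exceptional divisor which meets $H_Z$ contains one of the $\Gamma_i$. Therefore the exceptional divisors of $U_1\rightarrow U$ are precisely the exceptional divisors of $Z\rightarrow U$ which pass through the generic point of some $\Gamma_i$. The same description holds for $U'_1$. By (a), the map $U_1\dashrightarrow U'_1$ is an isomorphism in codimension one. Since $-K$ is ample over $U$ on both sides, it is an isomorphism.
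\end{proof}

\subsection{The induction}

\begin{proof}[Proof of Proposition \ref{chain}]
We argue by induction on $n=gdep(Y)=gdep(Y')$, for all $X$ at once. If $n=0$, then $W=Y$ and $W'=Y'$ are connected by smooth flops over $X$.

Let $n>0$. Factorize $Y\dashrightarrow Y'$ into flops over $X$ and choose a feasible resolution of each intermediate threefold. It is enough to treat a single flop, and the case $Y=Y'$. We replace $X$ by the base of the flop in the first case and by $Y$ in the second. Thus we may assume that $X=U$ is terminal. Choose $H$ as above.

The surface $H_Y$ contains the whole fiber of $Y\rightarrow U$ over each point of $\Sigma$. Indeed, this fiber is connected, has dimension at most one and meets $H_Y$, and $H_Y.B=-K_Y.B=0$ for every curve $B$ in it. In particular $H_Y$ contains all singular points of $Y$.

Consider the $w$-morphisms which make up $W\rightarrow Y$. If the center of one of them is not on the strict transform of $H$, then no point over this center is on the strict transform of $H$. Since $w$-morphisms over different points commute, we may first perform those whose centers are on the strict transform of $H$. This gives a factorization $W\rightarrow Y_1\rightarrow Y$ in which $W\rightarrow Y_1$ is a feasible resolution and is an isomorphism near $H_{Y_1}$. By Lemma \ref{hmod}, $Y_1$ is an $H$-model, and it is smooth along $H_{Y_1}$. As $Y$ has a singular point on $H_Y$, we have $Y_1\neq Y$, so
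\[ gdep(Y_1)<n.\]

We claim that the fiber of $H_{Y_1}\rightarrow H$ over each $P\in\Sigma$ is one-dimensional. If $Y\rightarrow U$ is not an isomorphism over $P$, then $H_Y$ already contains a curve over $P$. Otherwise $P$ is a singular point of $Y$, and the exceptional divisor of the first $w$-morphism over $P$ meets the strict transform of $H$ in a curve. This proves the claim. The fiber is connected, so every singular point of $H_{Y_1}$ lies on an exceptional curve. The same is true on every $H$-model which dominates $Y_1$.

A Du Val singularity is resolved by successive blow-ups of singular points. By Lemma \ref{hmod} (3), these blow-ups turn $Y_1$ into a good $H$-model $Y_2$. By the claim, Lemma \ref{hmod} (1) and Lemma \ref{point}, each of them can be replaced by blow-ups and blow-downs of smooth rational curves lying over $H_{Y_1}$ and over points of $\Sigma$. We construct $Y'_2\rightarrow Y'_1\rightarrow Y'$ from $W'$ in the same way, and we apply Lemma \ref{match} to $Y_2$ and $Y'_2$. We get the diagram
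\[\vc{\xymatrix{ W\ar[d] & W_Z\ar[l]\ar[d] & & W'_{Z'}\ar[r]\ar[d] & W'\ar[d]\\
Y_1 & Z\ar[l]\ar[r] & U_1 & Z'\ar[l]\ar[r] & Y'_1 }}\]
over $U$, where $W_Z=W\times_{Y_1}Z$ and $W'_{Z'}=W'\times_{Y'_1}Z'$.

All the operations leading from $Y_1$ to $Z$ take place over $H_{Y_1}$, and $W\rightarrow Y_1$ is an isomorphism near $H_{Y_1}$. Hence $W$ and $W_Z$ are connected by a rational chain over $U$. For the same reason $W_Z\rightarrow Z$ is a feasible resolution and $gdep(Z)=gdep(Y_1)<n$. The same holds on the other side. Since $Z$ and $Z'$ are terminalizations of $U_1$, the induction hypothesis gives a rational chain from $W_Z$ to $W'_{Z'}$ over $U_1$, hence over $U$.
\end{proof}

\section{Non-rational divisors on feasible resolutions}\label{sirr}

In this section $X$ is a projective threefold and
\[ \tl{X}=Y_m\rightarrow\cdots\rightarrow Y_1\rightarrow Y_0\rightarrow X\]
is a feasible resolution of a terminalization $Y_0$. The next lemma plays the role of the absence of exceptional $(-1)$-curves on the minimal resolution of a surface.

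\begin{lem}\label{ruling}
Let $E\subset\tl{X}$ be a prime divisor which is birational to $C\times\Pp^1$, where $C$ is a smooth projective curve of genus $g\geq1$. Let $\ell\subset E$ be a general member of the ruling. If $\ell$ lies over a point of $X$, then $K_{\tl{X}}.\ell\geq0$.
\end{lem}
\begin{proof}
Let $i$ be the smallest index such that $E$ is a divisor on $Y_i$. We denote this divisor by $F$, and the image of $\ell$ again by $\ell$. The relative canonical divisor of $\tl{X}\rightarrow Y_i$ is effective and does not contain $\ell$, so
\[K_{\tl{X}}.\ell\geq K_{Y_i}.\ell.\]
If $i=0$ we are done, because $K_{Y_0}$ is nef over $X$. If $i>0$, then $F$ is the exceptional divisor of $Y_i\rightarrow Y_{i-1}$. Its discrepancy $a$ satisfies $0<a\leq1$, we have $K_{Y_i}\equiv aF$ over $Y_{i-1}$, and $-F|_F$ is ample.

Let $\nu:S\rightarrow F$ be the minimal resolution of the normalization of $F$. By adjunction \cite[Section 4.1]{ko2} and the minimality of the resolution,
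\[\nu\st(K_{Y_i}+F)\equiv K_S+\Delta\]
for an effective $\Q$-divisor $\Delta$. The divisor $-(K_S+\Delta)$ is nef and big. The curve $\ell$ is a general fiber of a morphism $S\rightarrow C$.

We claim that $\Delta.\ell>0$. Otherwise $\Delta$ is supported in fibers. Contract $S$ to a $\Pp^1$-bundle $\bar{S}$ over $C$. The image of $\Delta$ is numerically equivalent to $b\ell$ with $b\geq0$, and $-(K_{\bar{S}}+b\ell)$ is nef and big. This is impossible, since
\[(K_{\bar{S}}+b\ell)^2=8(1-g)-4b\leq0.\]

Thus $(1+a)F.\ell=(K_S+\Delta).\ell>-2$, and
\[ K_{\tl{X}}.\ell\geq K_{Y_i}.\ell=aF.\ell>-\frac{2a}{1+a}\geq-1.\]
As $K_{\tl{X}}.\ell$ is an integer, the lemma follows.
\end{proof}

Let $W$ be a resolution of $X$. By Hironaka's theorem there is a sequence of blow-ups with smooth centers $W_k\rightarrow\cdots\rightarrow W_0=W$ such that $h:W_k\rightarrow\tl{X}$ is a morphism and the center in $W_j$ lies in the indeterminacy locus of $W_j\dashrightarrow\tl{X}$ for every $j$ (see \cite[Section 1]{la}).

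\begin{pro}\label{univ}
In any such sequence, every center is a point or a smooth rational curve, and it lies over a point of $X$.
\end{pro}
\begin{proof}
Suppose that some center has positive genus, and let $C\subset W_j$ be the last one. Let $F\subset W_k$ be the divisor obtained by blowing up $C$, and let $\ell$ be a general fiber of $F\rightarrow C$. The images in $W_j$ of the later centers are points or rational curves, so they meet $C$ in a finite set. Hence $W_k\rightarrow W_j$ is the blow-up of $C$ near a general point of $C$, and $K_{W_k}.\ell=-1$.

As in \cite[Lemma 5]{la}, the divisor $F$ is not contracted by $h$. First, $h(\ell)$ is a curve. Otherwise $W_j\dashrightarrow\tl{X}$ would be defined at a general point of $C$, by Zariski's main theorem. Now $\tl{X}$ is smooth, so every $h$-exceptional divisor is covered by rational curves which $h$ contracts \cite[Proposition 1.43]{de}. The only rational curve through a general point of $F$ is a fiber of $F\rightarrow C$. So $F$ is not $h$-exceptional.

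The divisor $K_{W_k}-h\st K_{\tl{X}}$ is effective and does not contain $\ell$. Therefore
\[K_{\tl{X}}.h(\ell)\leq K_{W_k}.\ell=-1.\]
The curve $\ell$ lies over a point of $W$, so $h(\ell)$ lies over a point of $X$. This contradicts Lemma \ref{ruling} applied to $h(F)$.

For the last assertion we may assume that $X$ is normal. Let $\eta$ be the generic point of a curve in $X$. Over $\operatorname{Spec}\Oo_{X,\eta}$ the varieties $\tl{X}$ and $Y_0$ coincide. They give a regular two-dimensional scheme with relatively nef canonical class, which is the minimal resolution of $\operatorname{Spec}\Oo_{X,\eta}$. Thus $W\dashrightarrow\tl{X}$ is defined at every point over $\eta$. So its indeterminacy locus has finite image in $X$.
\end{proof}

\section{Minimal resolutions of threefolds}\label{smain}

\subsection{Integral motives}
We use covariant Chow motives with integer coefficients. For a smooth projective variety $V$ we have
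\[\Hom(\Z(i),M(V))=CH_i(V),\qquad \Hom(M(V),\Z(i))=CH^i(V),\]
and composition is the intersection pairing. By the blow-up formula \cite{ma}, blowing up a smooth curve $C$ in a smooth threefold adds a summand $M(C)(1)$. Blowing up a point adds a summand $\Z(1)\oplus\Z(2)\cong M(\Pp^1)(1)$.

The first lemma is the usual argument with the graph of a flop; compare \cite{llw}.

\begin{lem}\label{mflop}
If $V\dashrightarrow V'$ is a smooth flop, then $M(V)\cong M(V')$.
\end{lem}
\begin{proof}
Let $U$ be the base of the flop and let $G\subset V\times V'$ be the closure of the graph. The correspondence ${}^tG\circ G$ is represented by a three-dimensional cycle supported on $V\times_UV$. The only three-dimensional component of this set is the diagonal. Its coefficient is one, as one sees on the open set where the flop is an isomorphism. By symmetry $G\circ{}^tG$ is also the identity.
\end{proof}

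Tate summands cannot be cancelled formally when the coefficients are integers. The following variant of the stable range argument is enough for us.

\begin{lem}\label{cancel}
Let $L=\Z(i)$, and let $M$, $M'$ be motives with $M\oplus L\cong M'\oplus L$. Assume that there are $g_0:L\rightarrow M$ and $f_0:M\rightarrow L$ with $f_0g_0\in\{1,2\}$. Then $M\cong M'$.
\end{lem}
\begin{proof}
The isomorphism gives a split monomorphism $(g,\alpha):L\rightarrow M\oplus L$ with cokernel $M'$, where $\alpha\in\Z$. Composing with automorphisms of $M\oplus L$, we may replace $(g,\alpha)$ by $(g\pm\alpha g_0,\alpha)$, or by $(g,\alpha+fg)$ for any $f:M\rightarrow L$. It is enough to reach $\alpha=\pm1$, since the cokernel is then $M$.

Because $(g,\alpha)$ splits, there is $f:M\rightarrow L$ such that $fg$ is prime to $\alpha$. If $\alpha=0$, then $fg=\pm1$ and we are done. Let $\alpha\neq0$. We may change $f_0$ so that $e=f_0g_0\in\{1,2\}$ generates the ideal $\Hom(M,L)g_0$ of $\Z$. Put $f_1=f-\frac{fg_0}{e}f_0$. Then $f_1g_0=0$ and $\gcd(\alpha,f_0g,f_1g)=1$. Let $t$ be the product of the primes which divide $\alpha$ but not $f_0g$, and put $f_2=f_0+tf_1$. Then $f_2g_0=e$, and $c=f_2g$ is prime to $\alpha$.

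Our operations allow us to replace the pair $(\alpha,c)$ by $(\alpha,c\pm e\alpha)$ or by $(\alpha\pm c,c)$. Suppose that $|\alpha|>1$. Since $e\leq2$, we can first arrange that $0<|c|\leq|\alpha|$. We can then replace $\alpha$ by an integer of absolute value at most $|c|/2<|\alpha|$. Repeating this, we reach $|\alpha|\leq1$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Theorem \ref{chen} (1) and Proposition \ref{chain}, there is a rational chain over $X$ from $\tl{X}_1$ to $\tl{X}_2$. All its members are resolutions of $X$, so their Picard numbers are at least $\rho(\tl{X}_1)=\rho(\tl{X}_2)$. Lemma \ref{dyck} gives (1).

We prove (2). If $K_{\tl{X}_1}$ is nef over $X$, then $\tl{X}_1$ is a terminalization, so all terminalizations of $X$ are smooth. Then $\tl{X}_2$ is one of them, the two resolutions are connected by smooth flops, and Lemma \ref{mflop} applies.

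Otherwise $\tl{X}_1$ has a $K$-negative extremal contraction over $X$. It is birational, so by Mori's classification \cite[Theorem 3.3]{mo} there is a curve $\ell$ with $-K_{\tl{X}_1}.\ell\in\{1,2\}$. The rational chain contains equally many blow-ups and blow-downs, say $a$ of each. By Lemma \ref{mflop} and the blow-up formula,
\[ M(\tl{X}_1)\oplus\Z(1)^{\oplus a}\oplus\Z(2)^{\oplus a}\cong M(\tl{X}_2)\oplus\Z(1)^{\oplus a}\oplus\Z(2)^{\oplus a}.\]
We cancel the Tate summands one at a time by Lemma \ref{cancel}. For $\Z(1)$ we take $g_0=\ell$ and $f_0=-K_{\tl{X}_1}$. For $\Z(2)$ we take $g_0=-K_{\tl{X}_1}$ and $f_0=\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The first sentence of (1) follows from Theorem \ref{chen} (1) and Proposition \ref{univ}. Every prime divisor of $\tl{X}$ appears on $\bar{W}$, and the exceptional divisors of $\bar{W}\rightarrow W$ are rational. So a non-rational prime divisor of $\tl{X}$ appears on $W$. This proves (1).

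Let $V\dashrightarrow V'$ be a P-desingularization of a terminal $\Q$-factorial flop with base $U$. The two sides of the flop are terminalizations of $U$. By Theorem \ref{chen} (1), $V$ and $V'$ are P-minimal resolutions of $U$, so Theorem \ref{thm1} applies to them. Now (2) follows from Theorem \ref{chen} (2). The number of blow-downs is $d$ because $\rho(V)=\rho(V')$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In the factorization just obtained, each map $V\dashrightarrow V'$ preserves the motive by Theorem \ref{thm1} (2). Each of the $d$ blow-downs removes a summand $M(C)(1)$, where $C$ is the center, or $C=\Pp^1$ if the center is a point.
\end{proof}

\begin{rk}\label{weak}
If one allows centers of any genus and in any position, an $\Omega$-type factorization of $\tl{X}_1\dashrightarrow\tl{X}_2$ can also be deduced from \cite{akmw}. One removes the blow-ups of points as in Lemma \ref{point}, using an arbitrary smooth curve through the point, and applies Lemma \ref{dyck}. The restriction on the centers is what allows us to compare integral motives.
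\end{rk}

\section{Higher dimensional minimal resolutions}\label{shigh}

For a resolution $W\rightarrow X$, let $e(W)$ be the number of exceptional prime divisors. Let $q(W/X)$ be the sum of the irregularities of their smooth projective models. We count these along a weak factorization, as is done for the invariants of Lin and Shinder \cite{ls}.

\begin{lem}\label{count}
The numbers $\rho(W)-e(W)$, $b_2(W)-e(W)$ and $b_3(W)-2q(W/X)$ do not depend on the resolution $W$ of $X$.
\end{lem}
\begin{proof}
By \cite[Theorem 0.1.1]{akmw}, two resolutions are connected by blow-ups and blow-downs with smooth centers, and every intermediate variety is projective and dominates one of the two. So it is enough to consider the blow-up of a resolution along a smooth center $Z$ of codimension at least two. This adds one to $\rho$, $b_2$ and $e$. It adds $b_1(Z)$ to $b_3$, and the new exceptional divisor has irregularity $\frac12b_1(Z)$.
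\end{proof}

The idea of the example is that a single divisor can resolve many nodes. In dimension four its local model is the blow-up of a plane in a quadric cone, which appears in the work of Andreatta and Wi\'sniewski \cite{aw}.

\begin{proof}[Proof of Theorem \ref{thm3}]
Put $k=\lfloor\frac{n+1}{2}\rfloor$ and $c=n+1-k$. Then $k\geq2$, $c\geq3$, and $c$ equals $k$ or $k+1$. Let $A$ be an abelian variety of dimension $k$ with a very ample line bundle $L$. Let $\pi:T=\Pp_A(\Oo\oplus L^{\oplus c})\rightarrow A$ be the bundle of rank one quotients, and let $S\subset T$ be the section given by the quotient $\Oo$. Choose distinct points $p_1$, ..., $p_N$ on $S$ and put $J=I_S\m_{p_1}\cdots\m_{p_N}$. Let $B$ be an ample line bundle on $T$ such that $J\otimes B$ is globally generated, and let $X\subset T$ be the zero locus of a general section of $J\otimes B$.

We first determine the singularities of $X$. By Bertini's theorem $X$ is smooth outside $S$. At a point of $S$ take local coordinates $x_1,...,x_c,y_1,...,y_k$ with $S=(x_1=\cdots=x_c=0)$. If the point is singular on $X$, then the quadratic part of the equation has the form
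\[ Q(x,y)=\beta(x,y)+\gamma(x),\]
with $\beta$ bilinear and $\gamma$ quadratic. At $p_i$ the form $Q$ is general of this shape. It is therefore non-degenerate, as the examples $\sum_{j\leq k}x_jy_j$ and $\sum_{j\leq k}x_jy_j+x_{k+1}^2$ show. On $S\setminus\{p_1,...,p_N\}$ the differential of the equation is a general member of a space of sections which generates the rank $c$ bundle $N_{S/T}^{\vee}\otimes B$. If $c=k+1$ it has no zeros. If $c=k$ it has finitely many zeros and they are transversal, so $\beta$, and hence $Q$, is non-degenerate at each of them.

Thus $X$ has only ordinary double points, and the $p_i$ are among them. It is normal and connected, hence irreducible. It is a hypersurface which is smooth in codimension three, so it is locally factorial by Grothendieck's theorem \cite[XI, 3.14]{sga}.

Next we show that the strict transform $W_1$ of $X$ on $Bl_ST$ is smooth. This is clear over the smooth locus of $X$. Over a node, consider for instance the chart $x=x_1t$ with $t=(1,t_2,...,t_c)$. The equation of $W_1$ is
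\[ \beta(t,y)+x_1\gamma(t)\quad\mbox{modulo }(x_1,y_1,...,y_k)^2.\]
At a singular point of $W_1$ over the node we would have $\beta(t,\cdot)=0$ and $\gamma(t)=0$. Then $Q$ would vanish on the span of $(t,0)$ and the subspace $(x=0)$. This span has dimension $k+1>\frac{n+1}{2}$, which is impossible for a non-degenerate form in $n+1$ variables.

The exceptional locus of $W_1\rightarrow X$ is a $\Pp^{c-2}$-bundle over the complement of the nodes in $S$, and its fibers over the nodes have dimension $c-1\leq n-2$. Hence $e(W_1)=1$. Since $X$ is locally factorial, the exceptional locus of any resolution has pure codimension one \cite[Corollary 2.63]{km}. So on any resolution, each node lies in the image of some exceptional divisor. By Lemma \ref{count}, the resolutions which minimize $\rho$, or equivalently $b_2$, are those with $e(W)=1$.

Let $W_2$ be the blow-up of all the nodes. Its exceptional divisors are smooth quadrics, so $q(W_2/X)=0$. By Lemma \ref{count}, a resolution $W$ which minimizes $b_3$ has $q(W/X)=0$. Every exceptional divisor of $W$ is then mapped to a point by $W\rightarrow X\rightarrow A$. The points $\pi(p_1)$, ..., $\pi(p_N)$ are distinct, so $e(W)\geq N$. As $N\geq2$, no resolution minimizes both $b_2$ and $b_3$.
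\end{proof}

\begin{rk}
The conjecture also fails if resolutions are required to be isomorphisms over the smooth locus. The bundle $\Oo_T(1)$ defines a morphism which contracts $S$ to a point and is an embedding outside $S$. Let $X'$ be the normalization of the image of $X$. It has a single singular point, and $W_1$, $W_2$ are isomorphisms over its complement. The morphism $X\rightarrow X'\times A$ is finite, and a rational map from a smooth variety to $A$ is a morphism. Hence every resolution of $X'$ is a resolution of $X$, and none of them has both $b_2\leq b_2(W_1)$ and $b_3\leq b_3(W_2)$.
\end{rk}

\section{Further discussion}

The blow-ups in Theorem \ref{thm1} cannot be avoided, and the statement about divisors in Theorem \ref{thm2} (1) does not extend to rational ones. This is seen on one of the flops studied in \cite[Section 6]{hk}.

\begin{eg}
Let $X$ be a projective threefold whose only singular point is the origin of an open subset $(xy=u(z^2-u^3))\subset\A^4$. Blowing up the divisor $(x=u=0)$ gives a terminalization. Its only singular point is $x_1y=z^2-u^3$, where $x=x_1u$, and the blow-up of this point is a feasible resolution. The exceptional divisor is a quadric cone, and its valuation takes the values $(2,1,1,1)$ on $(x,y,z,u)$. Interchanging $x$ and $y$ we get a second P-minimal resolution, whose exceptional divisor has the values $(1,2,1,1)$. The two resolutions are not isomorphic in codimension one.
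\end{eg}

In the factorization of Theorem \ref{thm1} the Picard number may rise and fall several times. We have not been able to decide whether two P-minimal resolutions always have a common model which is obtained from each of them by blowing up smooth rational curves.

\begin{thebibliography}{99}
\bibitem{ab} S. Abhyankar, \emph{On the valuations centered in a local domain}, Amer. J. Math. \textbf{78} (1956), 321-348.
\bibitem{akmw} D. Abramovich, K. Karu, K. Matsuki, J. W{\l}odarczyk, \emph{Torification and factorization of birational maps}, J. Amer. Math. Soc. \textbf{15} (2002), 531-572.
\bibitem{aw} M. Andreatta, J. A. Wi\'sniewski, \emph{On contractions of smooth varieties}, J. Algebraic Geom. \textbf{7} (1998), 253-312.
\bibitem{hk2} H.-K. Chen, \emph{On the factorization of three-dimensional terminal flops}, arXiv:2004.12711.
\bibitem{hk} H.-K. Chen, \emph{Minimal resolutions of threefolds}, Electron. Res. Arch. \textbf{32} (2024); arXiv:2304.08760. Statements are numbered as in the arXiv version of April 2023.
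\bibitem{c} J. A. Chen, \emph{Explicit resolution of three dimensional terminal singularities}, Adv. Stud. Pure Math. \textbf{70} (2016), 323-360.
\bibitem{ch} J. A. Chen, C. D. Hacon, \emph{Factoring 3-fold flips and divisorial contractions to curves}, J. Reine Angew. Math. \textbf{657} (2011), 173-197.
\bibitem{de} O. Debarre, \emph{Higher-dimensional algebraic geometry}, Universitext, Springer, 2001.
\bibitem{fr} M. A. Frumkin, \emph{A filtration in the three-dimensional Cremona group}, Mat. Sb. \textbf{90} (1973), 196-213.
\bibitem{sga} A. Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)}, North-Holland, 1968.
\bibitem{ka} Y. Kawamata, \emph{Flops connect minimal models}, Publ. Res. Inst. Math. Sci. \textbf{44} (2008), 419-423.
\bibitem{ko} J. Koll\'ar, \emph{Flops}, Nagoya Math. J. \textbf{113} (1989), 15-36.
\bibitem{ko2} J. Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Tracts in Mathematics 200, Cambridge Univ. Press, 2013.
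\bibitem{km} J. Koll\'ar, S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Mathematics 134, Cambridge Univ. Press, 1998.
\bibitem{la} S. Lamy, \emph{On the genus of birational maps between threefolds}, in Automorphisms in birational and affine geometry, Springer Proc. Math. Stat. \textbf{79} (2014); arXiv:1305.2482.
\bibitem{llw} Y.-P. Lee, H.-W. Lin, C.-L. Wang, \emph{Flops, motives, and invariance of quantum rings}, Ann. of Math. \textbf{172} (2010), 243-290.
\bibitem{ls} H.-Y. Lin, E. Shinder, \emph{Motivic invariants of birational maps}, Ann. of Math. \textbf{199} (2024); arXiv:2207.07389.
\bibitem{ma} Yu. I. Manin, \emph{Correspondences, motifs and monoidal transformations}, Mat. Sb. \textbf{77} (1968), 475-507.
\bibitem{mo} S. Mori, \emph{Threefolds whose canonical bundles are not numerically effective}, Ann. of Math. \textbf{116} (1982), 133-176.
\bibitem{re} M. Reid, \emph{Young person's guide to canonical singularities}, Proc. Sympos. Pure Math. \textbf{46} (1987), 345-414.
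\bibitem{x} L. Xie, \emph{Decompositions of birational toric morphism between threefolds}, arXiv:2610.36802.
\bibitem{oda} \emph{Oda's conjecture in dimension 3}, arXiv:2612.15257.
\end{thebibliography}
\end{document}
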